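\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Evol}{\operatorname{Evol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
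\newcommand{\Mc}{\mathcal M}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Db}{\mathbf D}
\newcommand{\Ib}{\mathbf I}
\newcommand{\ct}{\mathrm{c}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ddt}{\frac{d}{dt}\Big\vert_{t=0}}

\begin{document}

\title[Continuous cohomology of infinite-dimensional Lie groups]
{On continuous and smooth cohomology\\ of infinite-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that continuous and smooth cochains define the same real group cohomology, in all degrees, for a large class of Fr\'echet-Lie groups. The class contains the groups of all, volume-preserving, symplectic, or contact diffeomorphisms of a closed manifold, as well as gauge groups and loop groups. For the same groups, germs of continuous cochains compute the continuous cohomology of the Lie algebra. In place of a Haar measure we use compactly supported probability measures that are differentiable along a prescribed compact set of one-parameter subgroups.
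\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The continuous cohomology of a finite-dimensional Lie group is computed in two stages. One first replaces continuous cochains by smooth ones (Hochschild and Mostow \cite{HM62}), and then differentiates them to reach the Lie algebra (van Est \cite{vE53}). The second stage has long been available for infinite-dimensional Lie groups, where it underlies the theory of characteristic classes of flat bundles (\cite{Bo77}, \cite{St78}, \cite{Ha79}). The first stage is an integration against Haar measure and does not carry over. Its conclusion is even false for the additive group of the Banach space~$\ell^1$ (Remark~\ref{ribe}). This leaves the question of whether the infinite-dimensional groups of geometry have continuous cohomology classes which differential calculus cannot detect.

We show that they have none. For every Lie group $G$ of Sobolev type (Definition~\ref{sob}), the inclusion of smooth cochains into continuous ones induces isomorphisms
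$$H^n_{\sm}(G,\RR)\simeq H^n_{\ct}(G,\RR)\qquad(n\ge0),$$
and the germs of continuous cochains at the unit element compute the continuous Lie algebra cohomology $H^*(\g)$; see Theorems \ref{local} and~\ref{global}. This applies to the four classical types of diffeomorphism groups of closed manifolds, to gauge groups, and to bisection groups of Lie groupoids (Examples \ref{ex1}--\ref{ex2}).

The method comes from the work of Belti\c t\u a and Nicolae \cite{BN15} on enveloping algebras. They measure the derivatives of a function on \emph{compact sets of one-parameter subgroups}. They convolve functions with compactly supported distributions, which requires no Haar measure, and they handle parameters by an exponential law. In their setting each distribution involves only a compact set of directions. Our main technical result, Theorem~\ref{smoothing}, associates to every such set a compactly supported probability measure on $G$ whose derivatives in those directions are again measures. Convolution with it turns a first-order distribution into a measure. The measure depends on the distribution, but it can be chosen continuously in parameters and with a uniform bound, and this suffices to build a chain homotopy.

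The closest earlier results that we know are the following.
\begin{itemize}
\item The smooth theory in infinite dimensions is developed in \cite{Ha79} and \cite{Ne04}. See \cite{Na23} for its recent use in foliation theory.
\item Many continuous and smooth cohomology theories are compared in \cite{FW12} and \cite{WW15}. In those papers the continuous theories are identified with the smooth ones, for non-discrete coefficients, only when the group is finite-dimensional.
\item Nontrivial continuous classes of diffeomorphism groups are constructed in \cite{Bo77} and \cite{Lo10}. The possibility that cochains of low regularity produce further characteristic classes was raised in \cite{Mos78} for Haefliger's classifying spaces, which we do not treat.
\item The recent preprint \cite{Pre26} studies the van Est isomorphism for the continuous cohomology of diffeomorphism groups by homotopy descent, using the Gelfand-Fuks cochains of the full Lie algebra of vector fields. We have seen only parts of it, and we claim no priority for any overlap in the case of $\Diff(M)$. Our proof is independent of it and needs no information on $H^*(\g)$, which may be infinite-dimensional. For volume-preserving, symplectic, contact, and gauge groups we know of no earlier comparison theorem.
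\end{itemize}

Several ingredients have older models. Infinite convolution products serve as smoothing operators in \cite{DM78}. Our frequency cut-offs follow the Nash-Moser scheme \cite{Ham82}. The use of bounded fillings to pass to a completed chain complex goes back to \cite{MM85}. Quasi-invariant measures on groups of diffeomorphisms of finite smoothness are known \cite{Sh97}, but a continuous cochain on $\Diff(M)$ need not extend to such a group.

Section~\ref{Sect2} introduces the class of groups and recalls the van Est maps. Section~\ref{Sect3} states the problem and sets up families of distributions. The smoothing measures are constructed in Section~\ref{Sect4}. Section~\ref{Sect5} contains the comparison theorems and the examples.

\subsection*{General notation}
Smooth maps and Lie groups are understood as in \cite{Mi84} and \cite{Ne06}. The Lie algebra of $G$ is $\g$, its unit element is $\one$, and $e^X=\exp X$. The letter $S$ always denotes a metrizable space. We write $C_b(S)$ for the Banach space of bounded continuous real functions on~$S$. Constants called $C$ may change from line to line.

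\section{Preliminaries}\label{Sect2}

\subsection*{Lie groups of Sobolev type}

A Lie group is \emph{regular} if every $\gamma\in C^\infty([0,1],\g)$ is the left logarithmic derivative of a smooth curve $\Evol(\gamma)$ starting at $\one$, whose endpoint depends smoothly on~$\gamma$. By rescaling time, $\Evol(\gamma)(t)$ is then jointly continuous in $(\gamma,t)$.

\begin{definition}\label{sob}
A regular Fr\'echet-Lie group $G$ is \emph{of Sobolev type} if there are vectors $e_1,e_2,\ldots\in\g$, numbers $1\le\lambda_1\le\lambda_2\le\cdots$, and an integer $r\ge1$ with the following properties.
\begin{itemize}
\item[(S1)] We have $\sum_i\lambda_i^{-r}<\infty$. The map $(x_i)\mapsto X=\sum_i x_ie_i$ is a topological isomorphism onto $\g$ from the space of real sequences for which all the norms
$$\|X\|_m=\Big(\sum_i\lambda_i^{2m}x_i^2\Big)^{1/2}\qquad(m=0,1,2,\dots)$$
are finite.
\item[(S2)] Put $\g_N=\operatorname{span}\{e_i\mid\lambda_i\le N\}$. For every $m$ there is $C_m$ such that, for all $N\ge1$, $X\in\g$, and $u\in\g_N$ with $\|u\|_r\le1$,
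$$\|\Ad(e^u)X\|_m\le C_m(\|X\|_m+N^m\|X\|_0).$$
\end{itemize}
\end{definition}

\emph{Unless stated otherwise, $G$ is of Sobolev type from now on.} Both conditions survive an increase of $r$. Since the bracket is continuous, we may therefore assume
\begin{equation}\label{bracket}
\|[X,Y]\|_0\le C\|X\|_r\|Y\|_r .
\end{equation}
By (S1) we have $\dim\g_N\le CN^r$, the space $\g$ is nuclear, and its bounded sets are relatively compact. The groups $G^n$ are metrizable with separable components, so they admit smooth partitions of unity \cite[Sect.~16]{KM97}. In particular, by the Stone-Weierstrass theorem, smooth functions are uniformly dense among the continuous functions on any compact subset of~$G^n$.

\subsection*{Cochains and prism operators}

For a symmetric open neighborhood $U$ of $\one$ put
$$R^n_U=\{(g_0,\dots,g_n)\in G^{n+1}\mid g_i^{-1}g_j\in U\text{ for all }i,j\}.$$
An \emph{$n$-cochain} is a real function on some $R^n_U$. Its coboundary is
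$$(dc)(g_0,\dots,g_{n+1})=\sum_i(-1)^ic(g_0,\dots,\widehat{g_i},\dots,g_{n+1}).$$

\begin{lemma}\label{prism}
Let $\Theta$ be a degree-preserving linear operator on cochains which commutes with $d$ and fixes the constant $0$-cochains. For an $n$-cochain $c$ put
$$(\Pi_\Theta c)(g_0,\dots,g_{n-1})=\sum_{p=0}^{n-1}(-1)^p\,\Theta[c(g_0,\dots,g_p,\bullet)](g_p,\dots,g_{n-1}).$$
Then $d\Pi_\Theta+\Pi_\Theta d=\Theta-\id$ wherever all the terms are defined.
\end{lemma}

\begin{proof}
In $(\Pi_\Theta dc)(g_0,\dots,g_n)$ substitute
$$(dc)(g_0,\dots,g_p,\bullet)=\sum_{i\le p}(-1)^ic(g_0,\dots,\widehat{g_i},\dots,g_p,\bullet)-(-1)^{p}d[c(g_0,\dots,g_p,\bullet)],$$
where for $p=n$ the last coboundary is read as the constant $c(g_0,\dots,g_n)$. Then move $d$ past~$\Theta$. The terms omitting some $g_i$ with $i\ne p$ cancel against $d\Pi_\Theta c$. What remains is $\sum_{p=0}^n(t_p-t_{p+1})$, where $t_p=\Theta[c(g_0,\dots,g_{p-1},\bullet)](g_p,\dots,g_n)$ for $p\le n$ and $t_{n+1}=c(g_0,\dots,g_n)$. This sum telescopes to $\Theta c-c$.
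\end{proof}

\subsection*{The van Est maps}

For a smooth $n$-cochain $c$ and $X\in\g$ write
$$(D^{(i)}_Xc)(g_0,\dots,g_n)=\ddt c(g_0,\dots,g_ie^{tX},\dots,g_n).$$
Define an $n$-form $\Db c$ on $G$ by
$$(\Db c)_g(gX_1,\dots,gX_n)=\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,
(D^{(1)}_{X_{\sigma(1)}}\cdots D^{(n)}_{X_{\sigma(n)}}c)(g,\dots,g).$$
Fix a chart $\kappa$ onto a convex open subset of $\g$, with $\kappa(\one)=0$ and $d\kappa(\one)=\id$. Define singular cubes by $\Delta(g_0)=g_0$ and
$$\Delta(g_0,\dots,g_n)(t_1,\dots,t_n)=g_0\,\kappa^{-1}\big(t_1\,\kappa(g_0^{-1}\Delta(g_1,\dots,g_n)(t_2,\dots,t_n))\big).$$
For $U$ small enough, depending on $n$, this is a smooth left-equivariant map $R^n_U\times[0,1]^n\to G$. For an $n$-form $\omega$ put $(\Ib\omega)(g_0,\dots,g_n)=\int_{\Delta(g_0,\dots,g_n)}\omega$.

We identify the left-invariant $n$-forms with the space $C^n(\g)$ of continuous alternating $n$-linear forms on~$\g$. The cohomology of $C^*(\g)$ is denoted by $H^*(\g)$. The next lemma is classical; compare \cite{vE53} and \cite{Ne04}.

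\begin{lemma}\label{vanest}
The maps $\Db$ and $\Ib$ commute with $d$ and with left translations, and $\Db\Ib=\id$ on $C^*(\g)$. The operator $Q=\Pi_{\Ib\Db}$ satisfies $dQ+Qd=\Ib\Db-\id$ on smooth cochains, after restriction to a smaller neighborhood.
\end{lemma}

\begin{proof}
Equivariance is clear. The identity $\Db d=d\Db$ can be tested after pull-back to finite-dimensional manifolds, and it involves only finite jets. So it suffices to test it on products $c=\varphi_0\otimes\dots\otimes\varphi_n$, where it follows from $\Db c=\varphi_0\,d\varphi_1\wedge\dots\wedge d\varphi_n$.

By induction on $n$, the boundary of $\Delta(g_0,\dots,g_n)$ is $\sum_i(-1)^i\Delta(g_0,\dots,\widehat{g_i},\dots,g_n)$ modulo cubes independent of one coordinate. Stokes' theorem gives $\Ib d=d\Ib$.

In the chart $\kappa$, the cube $\Delta(\one,e^{t_1X_1},\dots,e^{t_nX_n})$ parametrizes the affine simplex with vertices $0,t_1X_1,\dots,t_nX_n$, up to an error $O(|t|^2)$ in $C^1$. The integral of $\omega\in C^n(\g)$ over it is therefore $t_1\cdots t_n\,\omega(X_1,\dots,X_n)/n!+O(|t|^{n+1})$, and $\Db\Ib\omega=\omega$ follows. The last assertion is Lemma~\ref{prism}.
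\end{proof}

\section{Continuous cohomology and families of distributions}\label{Sect3}

\subsection*{The comparison problem}

Let $\Cc^n(U)$ and $\Ec^n(U)$ be the spaces of continuous, respectively smooth, functions on $R^n_U$ which are invariant under the diagonal left action of~$G$. For $U=G$ the cohomology of these complexes is $H^*_{\ct}(G,\RR)$, respectively $H^*_{\sm}(G,\RR)$. Their direct limits as $U$ shrinks are the complexes of germs $\Cc^*_{\one}$ and~$\Ec^*_{\one}$. These definitions make sense for any Lie group.

\begin{problem}\label{probl}
For which infinite-dimensional Lie groups $G$ is the natural map $H^*_{\sm}(G,\RR)\to H^*_{\ct}(G,\RR)$ bijective? In particular, is it bijective for the classical diffeomorphism groups and for gauge groups?
\end{problem}

\begin{remark}\label{ribe}
Some hypothesis is needed. Ribe \cite{Ri79} constructed a non-split extension of complete metrizable topological vector spaces with kernel $\RR$ and quotient~$\ell^1$. By Michael's selection theorem it has a continuous section, so it is given by a continuous symmetric $2$-cocycle on~$\ell^1$. The class of that cocycle is nonzero, because a continuous additive section would be linear. On the other hand, a smooth symmetric $2$-cocycle is annihilated by $\Db$. It is then a coboundary by Lemma~\ref{vanest}, whose formulas hold globally on a vector group.
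\end{remark}

\subsection*{Chains depending on parameters}

\begin{notation}\label{not}
Fix a decreasing basis $U_1\supseteq U_2\supseteq\cdots$ of symmetric open neighborhoods of $\one$, and put $Y^n_\ell=\{g\in R^n_{U_\ell}\mid g_0=\one\}$. Invariant cochains on $R^n_{U_\ell}$ are identified with functions on $Y^n_\ell$. We call $\ell$ the \emph{level}. Each argument involves finitely many degrees, and levels are tacitly large enough for $\Ib$ to be defined in these degrees.

Let $\Jc_n$ be the set of multi-indices $J=(j_1<\dots<j_n)$. Put $e_J=e_{j_1}\wedge\dots\wedge e_{j_n}$ and $\lambda_J=\lambda_{j_1}\cdots\lambda_{j_n}$. Let $L_n$ be the Fr\'echet space of all $\xi=\sum_J\xi_Je_J$ with
$$|\xi|_\ell:=\sum_J\lambda_J^\ell|\xi_J|<\infty\quad\text{for every }\ell .$$
Its coordinate functionals are denoted by $e^J$.
\end{notation}

By (S1), bounded subsets of $L_n$ are relatively compact, the wedge product $\g^n\to L_n$ is continuous, and $C^n(\g)$ is the dual of~$L_n$. We regard elements of $L_n$ as functionals on $C^n(\g)$. The differential of $C^*(\g)$ is the transpose of a continuous map $L_{n+1}\to L_n$. For $\omega\in C^n(\g)$ we have $\Ib\omega=\omega\circ\iota$, with the smooth $L_n$-valued map
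\begin{equation}\label{iota}
\iota(g_0,\dots,g_n)=\int_{[0,1]^n}\Delta^{-1}\partial_1\Delta\wedge\dots\wedge\Delta^{-1}\partial_n\Delta\,dt,
\qquad\Delta=\Delta(g_0,\dots,g_n).
\end{equation}

The following seminorms are those of \cite{BN15}, restricted to at most one derivative in each variable. For relatively compact sets $Y\subseteq Y^n_\ell$ and $\Xc\subseteq\g$, and for $c\in\Ec^n(U_\ell)$, put
$$p_{Y,\Xc}(c)=\sup|(D^{(i_1)}_{X_1}\cdots D^{(i_k)}_{X_k}c)(y)|.$$
The supremum is over $k\ge0$, $0\le i_1<\dots<i_k\le n$, $y\in Y$, and $X_1,\dots,X_k\in\Xc$.

\begin{definition}\label{chains}
A family $(Z_s)_{s\in S}$ of subsets of a space $Z$ is \emph{tight} if $\bigcup_{s\in S_0}Z_s$ is relatively compact in $Z$ for every compact $S_0\subseteq S$. We use three kinds of chains over $S$ \emph{of degree $n$, level $\ell$, and bound~$K$}.
\begin{itemize}
\item[(a)] A \emph{Lie chain} is a continuous map $\xi\colon S\to L_n$ with $|\xi_s|_\ell\le K$.
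\item[(b)] A \emph{measure chain} is a family of signed Radon measures $\nu_s$ on $Y^n_\ell$, with total variation $\|\nu_s\|\le K$ and a tight family of supports, such that $s\mapsto\nu_s(c)$ is continuous for each $c\in\Cc^n(U_\ell)$.
\item[(c)] A \emph{distribution chain} is a family of linear functionals $u_s$ on $\Ec^n(U_\ell)$ such that $s\mapsto u_s(c)$ is continuous for each $c$, and
$$|u_s(c)|\le Kp_{Y_s,\Xc_s}(c)$$
for some tight families $Y_s\subseteq Y^n_\ell$ and $\Xc_s\subseteq\{X\in\g\mid\|X\|_\ell\le1\}$.
\end{itemize}
An operation on chains of a given degree is \emph{controlled} if for every $\ell$ there are $\ell'$ and $C$, independent of $S$, such that it takes chains of level $\ell'$ and bound $K$ to chains of level $\ell$ and bound~$CK$.
\end{definition}

Every measure chain is a distribution chain. A chain is also a chain of every lower level, with the same bound. Sums and composites of controlled operations are controlled.

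The next lemma is the part of the exponential law of \cite{BN15} that we need.

\begin{lemma}\label{explaw}
Let $u$ be a distribution chain of degree $n$ and level $\ell$. Let $c_s\in\Ec^n(U_\ell)$ be such that all the expressions $(D^{(i_1)}_{X_1}\cdots D^{(i_k)}_{X_k}c_s)(y)$ are jointly continuous in $(s,y,X_1,\dots,X_k)$. Then $s\mapsto u_s(c_s)$ is continuous.
\end{lemma}

\begin{proof}
Let $s_j\to s$. By tightness there are compact sets $Y$ and $\Xc$ such that $|u_{s_j}(c_{s_j}-c_s)|\le Kp_{Y,\Xc}(c_{s_j}-c_s)$ for all~$j$. The right-hand side tends to $0$ by joint continuity and compactness. Moreover $u_{s_j}(c_s)\to u_s(c_s)$.
\end{proof}

\begin{proposition}\label{ops}
The following operations are controlled:
\begin{itemize}
\item[(a)] $\xi\mapsto\xi\circ\Db$, from Lie chains to distribution chains;
\item[(b)] $u\mapsto u\circ\Ib$, from distribution chains to Lie chains;
\item[(c)] $\nu\mapsto\nu\circ Q$, from measure chains to distribution chains.
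\end{itemize}
\end{proposition}

\begin{proof}
(a) The case $n=0$ is trivial. Let $n\ge1$ and normalize so that $|\xi_s|_{\ell+r}\le1$. Put
$$t_J(s)=|\lambda_J^{\ell+r}\xi_{s,J}|^{1/n}\le1,\qquad
\Xc_s=\{t_J(s)\lambda_j^{-\ell}e_j\mid J\in\Jc_n,\ j\in J\}.$$
The set $\Xc_s$ lies in the unit ball of $\|\cdot\|_\ell$. Its elements satisfy $\|X\|_k^n\le|\xi_s|_{\ell+r+nk}$ for every $k$, so the family is tight. By multilinearity,
$$|\xi_s(\Db c)|\le\sum_J\lambda_J^{-r}\,|(\Db c)(t_J\lambda_{j_1}^{-\ell}e_{j_1},\dots,t_J\lambda_{j_n}^{-\ell}e_{j_n})|
\le C\,p_{\{(\one,\dots,\one)\},\Xc_s}(c).$$
Continuity in $s$ is clear.

(b) Let $Z_s\subseteq L_n$ be the set of the vectors $(D^{(i_1)}_{X_1}\cdots D^{(i_k)}_{X_k}\iota)(y)$, with arguments ranging as in $p_{Y_s,\Xc_s}$. These derivatives are continuous, and multilinear in the~$X_j$. Hence $(Z_s)$ is tight. For the same reason $|\zeta|_\ell\le C$ on $Z_s$ once the level of $u$ is large enough, with $C$ independent of~$u$. We have
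$$|u_s(\Ib\omega)|\le K\sup_{\zeta\in Z_s}|\omega(\zeta)|\qquad(\omega\in C^n(\g)).$$
Put $\xi_{s,J}=u_s(\Ib e^J)$. Testing on finite sums $\omega=\sum\pm\lambda_J^ke^J$ gives $|\xi_s|_k\le K\sup_{Z_s}|\zeta|_k$ for every~$k$. Thus $\xi$ has continuous coordinates and maps compact sets to relatively compact subsets of $L_n$, so it is continuous. Finally $u_s(\Ib\omega)=\xi_s(\omega)$ for all $\omega$, because $\sum_J\omega(e_J)e^J$ converges to $\omega$ uniformly on bounded sets.

(c) For $g=(\one,g_1,\dots,g_n)$, the number $(Qc)(g)$ is a finite sum of integrals over cubes. Each integrand is a derivative of $c$ in distinct variables. It is taken at a point $(\one,g_1,\dots,g_p,x,\dots,x)$ with $x=\Delta(t)$, along the vectors $\Delta(t)^{-1}\partial_i\Delta(t)$, where $\Delta=\Delta(g_p,\dots,g_n)$. These points and vectors are continuous in $(g,t)$, and they equal $(\one,\dots,\one)$ and $0$ when $g=(\one,\dots,\one)$. For $g\in Y^n_{\ell'}$ with $\ell'$ large, they therefore lie in $Y^{n+1}_\ell$ and in the unit ball of $\|\cdot\|_\ell$. Letting $g$ run through the support of $\nu_s$ gives the required tight families.
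\end{proof}

\section{Smoothing along compact sets of one-parameter subgroups}\label{Sect4}

The measures constructed in this section are the laws of random products $e^{u_1}e^{u_2}\cdots$, where $u_j$ is uniformly distributed in a small finite-dimensional ball. To differentiate such a measure, we absorb the low frequencies of the direction into a shift of $u_1$, pass the remainder on to the next factor, and repeat. The radius of each ball must be large compared with the remainder that reaches it, and yet small enough for the product to converge in~$G$.

\subsection*{Estimates for the remainders}

\begin{notation}
Put $N_0=2\lambda_1$, $N_j=N_{j-1}^{3/2}$, and $E_j=\g_{N_j}$. Let $\pi_j\colon\g\to E_j$ be the coordinate projection. Note that $C^jN_j^{-\theta}\to0$ for all $C,\theta>0$. Given $X\in\g$ and $u_j\in E_j$ for $j\ge1$, define $X_0=X$ and
\begin{equation}\label{rec}
X_j=\Ad(e^{-u_j})X_{j-1}-\int_0^1\Ad(e^{-tu_j})\pi_jX_{j-1}\,dt .
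\end{equation}
\end{notation}

\begin{lemma}\label{remainder}
There are positive constants $C_*$, $C'_k$, $C''_k$, depending only on $G$ and $k$, with the following property. If $\|u_j\|_0\le\varepsilon_j\le N_j^{-r}$ for all $j$, then for all $k\ge1$,
\begin{align}
\|X_j\|_k&\le (C''_k)^{j+1}N_j^k\|X\|_k&&(j\ge0),\label{high}\\
\|X_j\|_0&\le C_*N_j^{2r}\varepsilon_j\|X_{j-1}\|_0+C'_kN_j^{-k}\|X\|_{4k}&&(j\ge1).\label{low}
\end{align}
\end{lemma}

\begin{proof}
We have $\|u_i\|_r\le1$, and $u_i\in E_j$ for $i\le j$. Consider the norm $\|\cdot\|_k+N_j^k\|\cdot\|_0$. By (S2) for the indices $k$ and $0$, the operators $\Ad(e^{-tu_i})$ with $i\le j$ and $0\le t\le1$ are bounded in this norm by a constant depending only on~$k$. The $\pi_i$ are contractions for it. Applying \eqref{rec} $j$ times gives \eqref{high}.

Next, since $\frac{d}{d\tau}\Ad(e^{-\tau u})Y=-\Ad(e^{-\tau u})[u,Y]$, we can rewrite \eqref{rec} as
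$$X_j=\Ad(e^{-u_j})(1-\pi_j)X_{j-1}-\int_0^1\!\!\int_t^1\Ad(e^{-\tau u_j})[u_j,\pi_jX_{j-1}]\,d\tau\,dt .$$
By (S2) and \eqref{bracket}, the double integral has $\|\cdot\|_0$-norm at most $C_*N_j^{2r}\varepsilon_j\|X_{j-1}\|_0$. For the first term, \eqref{high} and $N_{j-1}/N_j=N_j^{-1/3}$ give
$$\|(1-\pi_j)X_{j-1}\|_0\le N_j^{-4k}\|X_{j-1}\|_{4k}\le(C''_{4k})^jN_j^{-4k/3}\|X\|_{4k}.$$
As $(C''_{4k})^jN_j^{-k/3}$ is bounded in $j$, we obtain \eqref{low}.
\end{proof}

\subsection*{Choice of the radii}

\begin{lemma}\label{radii}
Let $a\ge5r+4$ be an integer and $0<\delta\le1$. There are $m$ and $C$ with the following property. For every tight family $\Xc_s\subseteq\{X\mid\|X\|_m\le1\}$, $s\in S$, there are continuous functions $\varepsilon_j,x_{j-1}\colon S\to(0,\infty)$, $j\ge1$, such that:
\begin{itemize}
\item[(a)] $\varepsilon_j\le\delta N_j^{-a}$ and $x_{j-1}/\varepsilon_j\le CN_j^{-r-1}$ on $S$.
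\item[(b)] For every $l$, the functions $N_j^l\varepsilon_j$ and $N_j^lx_j$ tend to $0$ uniformly on compact subsets of~$S$.
\item[(c)] If $X\in\Xc_s$ and $\|u_j\|_0\le\varepsilon_j(s)$ for all $j$, then $\|X_j\|_0\le x_j(s)$ for all~$j$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $k_0=2(a+r+2)$ and $m=4k_0$. For $k\ge k_0$, the function $s\mapsto C'_k\sup_{X\in\Xc_s}\|X\|_{4k}$ is bounded on compact sets. Since $S$ is metrizable, it is locally bounded and has a positive continuous majorant $q_k$. We take $q_{k_0}$ to be the constant $C'_{k_0}$. Define $x_0=1$ and
\begin{gather*}
\tau_j=\min_{k_0\le k\le k_0+j}q_kN_j^{-k},\qquad
\varepsilon_j=\min\{\delta N_j^{-a},\,N_j^{r+1}x_{j-1}\},\\
x_j=C_*N_j^{2r}\varepsilon_jx_{j-1}+\tau_j .
\end{gather*}
These functions are positive and continuous, and (c) follows from \eqref{low} by induction.

We claim the following. Let $l\ge a$, and suppose that at some point of $S$ we have
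\begin{equation}\label{hyp}
\varepsilon_j\le KN_j^{-l}\quad\text{and}\quad\tau_j\le KN_{j+1}^{-(l+r+2)}\qquad(j\ge1).
\end{equation}
Then at that point, with $K'$ depending only on $K$ and $l$,
\begin{equation}\label{concl}
x_{j-1}\le K'N_j^{-(l+r+2)}\quad\text{and}\quad\varepsilon_j\le K'N_j^{-(l+1)}\qquad(j\ge1).
\end{equation}
Indeed, the numbers $y_j=N_{j+1}^{l+r+2}x_j$ satisfy
$$y_j\le C_*KN_j^{2r-l+(l+r+2)/2}y_{j-1}+K\le C_*KN_j^{-1}y_{j-1}+K,$$
because $l\ge5r+4$. The coefficient $C_*KN_j^{-1}$ is eventually at most $1/2$, so $(y_j)$ is bounded in terms of $K$ and~$l$. This is the first inequality in \eqref{concl}. The second follows from $\varepsilon_j\le N_j^{r+1}x_{j-1}$.

For $l=a$, condition \eqref{hyp} holds on all of $S$ with $K=\max\{1,C'_{k_0}\}$. Hence
$$x_{j-1}/\varepsilon_j=\max\{\delta^{-1}N_j^ax_{j-1},\,N_j^{-r-1}\}\le CN_j^{-r-1},$$
with $C$ depending only on $a$ and~$\delta$. This proves (a).

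On a compact subset of $S$ we have $\tau_j=O(N_j^{-k})$ uniformly, for every~$k$. There the claim can be applied successively to $l=a,a+1,\dots$, which proves~(b).
\end{proof}

\subsection*{The smoothing measures}

Let $T$ be the product of the closed unit balls of the Euclidean spaces $(E_j,\|\cdot\|_0)$, $j\ge1$. It is a compact metrizable space. Let $P$ be the product of the normalized Lebesgue measures on these balls.

\begin{theorem}\label{smoothing}
For every open neighborhood $W$ of $\one\in G$ there are $m$ and $C$ with the following property. For every $S$ and every tight family $\Xc_s\subseteq\{X\mid\|X\|_m\le1\}$, $s\in S$, there is a continuous map $f\colon S\times T\to W$ such that
\begin{equation}\label{ibp}
\Big|\int_T\ddt\varphi(e^{tX}f(s,v))\,dP(v)\Big|\le C\max_{v\in T}|\varphi(f(s,v))|
\end{equation}
for all $s\in S$, $X\in\Xc_s$, and $\varphi\in C^\infty(W)$.
\end{theorem}

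\begin{proof}
Step 1: Construction of $f$.
By regularity there are $k$ and $\delta'>0$ such that $\Evol(\gamma)(1)\in W$ whenever $\|\gamma^{(i)}(t)\|_k\le\delta'$ for all $i\le k$ and all~$t$. Fix a smooth function $\beta$ on $\RR$ with compact support in $(0,1)$ and integral~$1$. Put $t_j=1-2^{-j}$ and $\beta_j(t)=2^j\beta(2^j(t-t_{j-1}))$, so that $\beta_j$ is supported in $(t_{j-1},t_j)$. Take $a=\max\{k+1,5r+4\}$, and choose $\delta\in(0,1]$ so that
$$\delta N_j^{-1}\sup|\beta_j^{(i)}|\le\delta'\qquad(j\ge1,\ i\le k).$$
Apply Lemma~\ref{radii}. For $v=(v_j)\in T$ put
$$u_j=\varepsilon_j(s)v_j,\qquad\gamma_{s,v}=\sum_{j\ge1}\beta_ju_j,\qquad f(s,v)=\Evol(\gamma_{s,v})(1).$$
We have $\|u_j\|_l\le N_j^l\varepsilon_j(s)$ for all~$l$. By Lemma~\ref{radii}(b) the series converges in $C^\infty([0,1],\g)$, uniformly on compact subsets of $S\times T$. Hence $f$ is continuous. It takes values in $W$ by Lemma~\ref{radii}(a) and the choice of~$\delta$.

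From now on fix $s$, $X\in\Xc_s$, and $\varphi$. The partial products
$$f_j=\Evol(\gamma_{s,v})(t_j)=e^{u_1}\cdots e^{u_j}\qquad(j\ge0,\ v\in T)$$
all lie in one compact subset of~$G$. We have $f=f_j\tilde f_j$, where $\tilde f_j$ depends only on $v_{j+1},v_{j+2},\dots$.

Step 2: Integration by parts in one factor.
With $X_j$ as in \eqref{rec}, consider the continuous functions on $T$
$$\Phi(v)=\varphi(f(s,v)),\qquad\rho_j(v)=\ddt\varphi(f_je^{tX_j}\tilde f_j).$$
The integral in \eqref{ibp} is $\int\rho_0\,dP$. The left logarithmic derivatives at $t=0$ of the curves $e^{tY}e^u$ and $e^{u+tY}$ are $\Ad(e^{-u})Y$ and $\int_0^1\Ad(e^{-\tau u})Y\,d\tau$, respectively \cite[Sect.~II.5]{Ne06}. Thus \eqref{rec} says that $\rho_{j-1}-\rho_j$ is the derivative of $\Phi$ in the variable $v_j$ along the vector $w=\varepsilon_j(s)^{-1}\pi_jX_{j-1}$. This vector depends only on $v_1,\dots,v_{j-1}$.

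By the divergence theorem, the mean of that derivative over the unit ball of $E_j$ has absolute value at most $(\dim E_j)\|w\|_0\max|\Phi|$. Fubini's theorem and Lemma~\ref{radii}(a),(c) now give
\begin{equation}\label{step}
\Big|\int_T(\rho_{j-1}-\rho_j)\,dP\Big|\le CN_j^r\,\frac{x_{j-1}(s)}{\varepsilon_j(s)}\max|\Phi|\le CN_j^{-1}\max|\Phi|,
\end{equation}
where $C$ depends only on $G$ and~$W$.

Step 3: Passage to the limit.
For every $l\ge1$, the Cauchy-Schwarz inequality and \eqref{high} give
$$\|X_j\|_l^2\le\|X_j\|_0\|X_j\|_{2l}\le x_j(s)\,(C''_{2l})^{j+1}N_j^{2l}\|X\|_{2l}.$$
By Lemma~\ref{radii}(b), $X_j\to0$ in $\g$ uniformly in~$v$. Since the $f_j$ stay in a compact set, also $\Ad(f_j)X_j\to0$ uniformly. But $\rho_j=\frac{d}{dt}\big\vert_{t=0}\varphi(e^{t\Ad(f_j)X_j}f)$, and $f(s,T)$ is compact, so $\rho_j\to0$ uniformly. Summing \eqref{step} over $j$ yields \eqref{ibp}.
\end{proof}

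\subsection*{Convolution of chains}

A continuous map $f\colon S\times T\to W$ defines convolution operators
$$(A_sc)(g_0,\dots,g_n)=\int_{T^{n+1}}c(g_0f(s,v^0),\dots,g_nf(s,v^n))\,dP(v^0)\cdots dP(v^n).$$
Put $B_s=\Pi_{A_s}$. If $W=W^{-1}$ and $WU_{\ell'}W\subseteq U_\ell$, then $A_s$ and $B_s$ map $\Cc^*(U_\ell)$ to $\Cc^*(U_{\ell'})$. By differentiation under the integral sign they also map $\Ec^*(U_\ell)$ to $\Ec^*(U_{\ell'})$. Since $P$ is a probability measure, Lemma~\ref{prism} applies, and
\begin{equation}\label{AB}
dA_s=A_sd,\qquad dB_s+B_sd=A_s-\id .
\end{equation}
We write $u\circ A$ for the family $(u_s\circ A_s)_{s\in S}$, and similarly for~$B$.

\begin{proposition}\label{conv}
Given $n$ and $\ell$, there are $W$ and $\ell'$ as above, and a constant $C$, with the following property. Let $u$ be a distribution chain of degree $n$ and $\nu$ a measure chain of degree $n-1$, both of level $\ell'$ and bound~$K$. Then $f$ can be chosen so that $u\circ A$ and $\nu\circ B$ are measure chains and $u\circ B$ is a distribution chain, all of level $\ell$ and bound~$CK$.
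\end{proposition}

\begin{proof}
By continuity of the adjoint action, choose a symmetric $W$, a level $\ell'$, and $C_1\ge1$ with $WU_{\ell'}W\subseteq U_\ell$ and $\|\Ad(w)X\|_\ell\le C_1\|X\|_{\ell'}$ for $w\in W$. Increase $\ell'$ beyond the integer $m$ of Theorem~\ref{smoothing}. Let $Y_s$ and $\Xc_s$ be the tight families attached to $u$, let $f$ be given by that theorem, and put $F_s=f(s,T)$. For smooth $c$, Lemma~\ref{explaw} shows that $u_s(A_sc)$, $u_s(B_sc)$, and $\nu_s(B_sc)$ are continuous in~$s$.

Applying \eqref{ibp} to one variable at a time, we obtain
$$|u_s(A_sc)|\le Kp_{Y_s,\Xc_s}(A_sc)\le CK\sup_{Y'_s}|c|.$$
Here $Y'_s$ consists of the tuples $(g_0w_0,\dots,g_nw_n)$ with $g\in Y_s$ and $w_i\in F_s$, translated so that their first entry is~$\one$. The family $(Y'_s)$ is tight in $Y^n_\ell$. By the Riesz theorem, $u_s\circ A_s$ is a measure on the closure of $Y'_s$, of total variation at most~$CK$. Continuity in $s$ extends from smooth to continuous $c$ by uniform approximation on a compact set that contains the supports along a given convergent sequence in~$S$. The same argument applies to $\nu\circ B$, where the estimate involves no derivatives.

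Finally, $B_sc$ is a sum of averages of terms $c(g_0,\dots,g_p,g_pw_p,\dots,g_nw_n)$ with $w_i\in F_s$. Differentiating such a term in $g_i$ along $X$ amounts to applying to $c$ the operator $D^{(i)}_X$ if $i<p$, the operator $D^{(i+1)}_{\Ad(w_i^{-1})X}$ if $i>p$, and their sum if $i=p$. Distinct variables $g_i$ thus affect distinct variables of~$c$. It follows that $|u_s(B_sc)|\le CKp_{Y''_s,\Xc''_s}(c)$, where $Y''_s$ is the set of these tuples for $g\in Y_s$, and $\Xc''_s=C_1^{-1}(\Xc_s\cup\Ad(F_s^{-1})\Xc_s)$. Both families are tight and meet the requirements for level~$\ell$.
\end{proof}

\section{Comparison of continuous and smooth cohomology}\label{Sect5}

We first prove that the mapping cone of $\Ib\colon C^*(\g)\to\Cc^*_{\one}$ is acyclic, by filling cycles in a predual complex. We then pass from germs to global cochains, and we conclude with examples.

\subsection*{The local theorem}

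Let $\Kc^n_\ell$ be the Banach space of pairs $(\omega,c)\in C^n(\g)\times\Cc^{n-1}(U_\ell)$ with finite norm
$$\max\Big\{\sup_J\lambda_J^{-\ell}|\omega(e_J)|,\ \sup|c|\Big\},$$
where $\Cc^{-1}=0$. We identify it with $C_b(S^n_\ell)$, where $S^n_\ell=\Jc_n\sqcup Y^{n-1}_\ell$ and $\Jc_n$ is discrete. The direct limit of these spaces over $\ell$, with the differential
$$d(\omega,c)=(d\omega,\Ib\omega-dc),$$
is the mapping cone of~$\Ib$. We write $\ell\ll\ell'$ if $\ell<\ell'$ and $d$ maps $\Kc^i_{\ell+1}$ boundedly into $\Kc^{i+1}_{\ell'}$ in all the degrees under consideration. By \eqref{iota} and the remarks preceding it, this holds for all large~$\ell'$.

Let $F_n(\ell,S)$ be the space of pairs $z=(\xi,\nu)$, where $\xi$ is a Lie chain of degree $n$ and $\nu$ is a measure chain of degree $n-1$, both of level $\ell$ over~$S$. Such a pair is an operator
$$z\colon\Kc^n_\ell\to C_b(S),\qquad z(\omega,c)(s)=\xi_s(\omega)+\nu_s(c),$$
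of norm $\|z\|_\ell=\sup_s(|\xi_s|_\ell+\|\nu_s\|)$. Let $\overline F_n(\ell,S)$ be the closure of $F_n(\ell,S)$ in the operator norm. Its elements are still families of pairs, now consisting of a weighted summable sequence and a finite Radon measure. They are therefore determined by their restrictions to any lower level. The boundary is defined by
$$\partial z=z\circ d=(\xi\circ d+\nu\circ\Ib,\,-\nu\circ d).$$
It is a controlled operation, by Proposition~\ref{ops}(b). We call $z$ a \emph{cycle} if $\partial z=0$.

\begin{proposition}\label{fill}
Given $n$ and $\ell$, there are $\ell'$ and $C$, independent of $S$, such that every cycle $z\in F_n(\ell',S)$ equals $\partial y$ for some $y\in F_{n+1}(\ell,S)$ with $\|y\|_\ell\le C\|z\|_{\ell'}$.
\end{proposition}

\begin{proof}
We omit composition signs. Choose $\ell_1\ge\ell$ for $\ell$ by Proposition~\ref{ops}(b) in degree $n+1$. Then choose $\ell_2$ for $\ell_1$ by Proposition~\ref{conv}. Let $z=(\xi,\nu)$ be a cycle, so that $\xi d=-\nu\Ib$ and $\nu d=0$.

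Step 1: Filling by a distribution.
If $\ell'\ge\ell_2$ is large enough, Proposition~\ref{ops} shows that
$$u=\xi\Db+\nu Q-\nu Q\Ib\Db$$
is a distribution chain of degree $n$, level $\ell_2$, and bound $C\|z\|_{\ell'}$. We claim that
\begin{equation}\label{u}
u\Ib=\xi,\qquad ud=-\nu .
\end{equation}
The first identity follows from $\Db\Ib=\id$. For the second, Lemma~\ref{vanest} and $\nu d=0$ give $\nu Qd=\nu(\Ib\Db-\id)$. Hence $\nu Q\Ib\Db d=\nu Qd\Ib\Db=0$. Also $\xi\Db d=\xi d\Db=-\nu\Ib\Db$. Adding these gives $ud=-\nu$.

Step 2: Replacing the distribution by a measure.
Choose $A$ and $B$ for $u$ and $\nu$ by Proposition~\ref{conv}, and put
$$\mu=uA+\nu B,\qquad\eta=-uB\Ib .$$
Then $y=(\eta,\mu)$ belongs to $F_{n+1}(\ell,S)$ and $\|y\|_\ell\le C\|z\|_{\ell'}$. By \eqref{AB} and \eqref{u},
\begin{align*}
\mu d&=-\nu A+\nu(A-\id-dB)=-\nu,\\
\mu\Ib&=u(A-dB)\Ib=u(\id+Bd)\Ib=\xi-\eta d .
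\end{align*}
The first computation takes place on smooth cochains, which suffices because these determine compactly supported measures. Thus $\partial y=z$.
\end{proof}

\begin{lemma}\label{complete}
Given $n$ and $\ell$, there is $\ell'$, independent of $S$, such that every cycle in $\overline F_n(\ell',S)$ is the boundary of an element of $\overline F_{n+1}(\ell,S)$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{fill} to choose $\ell_1$ for $(n,\ell)$, and then $\ell_2\ge\ell_1$ for $(n-1,\ell_1)$. Choose $\ell'\ge\ell_2$ so that $\partial\colon F_n(\ell',S)\to F_{n-1}(\ell_2,S)$ is bounded.

Given the cycle $z$, pick $z_k\in F_n(\ell',S)$ with $\|z-z_k\|_{\ell'}\le2^{-k}$. Then $\partial z_k$ is a cycle with $\|\partial z_k\|_{\ell_2}=O(2^{-k})$. So $\partial z_k=\partial w_k$ for some $w_k\in F_n(\ell_1,S)$ of norm $O(2^{-k})$. (For $n=0$ take $w_k=0$.) The cycles $z'_k=z_k-w_k$ converge to $z$ at level $\ell_1$ at a geometric rate. Fill $z'_1$ and all the differences $z'_{k+1}-z'_k$ by Proposition~\ref{fill}. The fillings form an absolutely convergent series, whose sum has boundary~$z$.
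\end{proof}

\begin{lemma}\label{left}
Let $b\ll b'$ and $h\in\overline F_n(\ell,S^i_b)$, regarded as an operator $\Kc^n_\ell\to\Kc^i_b$. Then $d\circ h\in\overline F_n(\ell,S^{i+1}_{b'})$.
\end{lemma}

\begin{proof}
The part $c\mapsto(0,-dc)$ of the operator $d\colon C_b(S^i_b)\to C_b(S^{i+1}_{b'})$ is an alternating sum of pull-backs by continuous maps, extended by zero on $\Jc_{i+1}$.

The part $\omega\mapsto(d\omega,\Ib\omega)$ is the norm limit, as $N\to\infty$, of the finite sums $\omega\mapsto\sum_{\lambda_J\le N}\omega(e_J)(de^J,\Ib e^J)$. Indeed, the norm at level $b+1$ of the omitted part of $\omega$ is at most $1/N$ times the norm of $\omega$ at level $b$, and $d$ is bounded from level $b+1$ to level~$b'$.

Definition~\ref{chains} is stable under continuous changes of the parameter, under multiplication by bounded continuous functions of the parameter, and under extension by zero from an open and closed subset. The assertion follows by taking norm limits.
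\end{proof}

\begin{theorem}\label{local}
If $G$ is a Lie group of Sobolev type, then the maps
$$C^*(\g)\xrightarrow{\ \Ib\ }\Ec^*_{\one}\hookrightarrow\Cc^*_{\one}$$
induce isomorphisms in cohomology.
\end{theorem}

\begin{proof}
For the first map this is Lemma~\ref{vanest}. It remains to prove that the cone of the composite is acyclic. Represent a cocycle of the cone by $\alpha\in\Kc^n_j$, and choose $a_{n+1}$ with $j\ll a_{n+1}$ and $d\alpha=0$ in $\Kc^{n+1}_{a_{n+1}}$. By Lemma~\ref{complete} there are levels $a_{n+1}\le a_n\le\dots\le a_0$ such that, for every $S$, the cycles in $\overline F_i(a_i,S)$ bound in $\overline F_{i+1}(a_{i+1},S)$. Then choose $a_0=b_0\ll b_1\ll\dots\ll b_n$.

Starting from $h_{-1}=0$, we construct for $0\le i\le n$ operators
$$h_i\colon\Kc^{i+1}_{a_{i+1}}\to\Kc^i_{b_i},\qquad h_i\in\overline F_{i+1}(a_{i+1},S^i_{b_i}),$$
such that
\begin{equation}\label{homotopy}
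h_id+dh_{i-1}=\operatorname{res}\quad\text{on }\Kc^i_j .
\end{equation}
Here $\operatorname{res}$ is the natural map to level~$b_i$. Given $h_{i-1}$, put
$$z=\operatorname{res}-dh_{i-1}\colon\Kc^i_{a_i}\to\Kc^i_{b_i}.$$
The operator $\operatorname{res}$ lies in $F_i(a_i,S^i_{b_i})$, since it is given by $\lambda_J^{-b_i}e_J$ at $J\in\Jc_i$ and by the Dirac measure at each point of $Y^{i-1}_{b_i}$. By Lemma~\ref{left}, $z\in\overline F_i(a_i,S^i_{b_i})$. For $i\ge1$, the preceding instance of \eqref{homotopy} gives $zd=d-d(\operatorname{res}-dh_{i-2})=0$ on $\Kc^{i-1}_j$. So $z$ is a cycle, which is trivially true for $i=0$ as well. Any $h_i$ with $\partial h_i=z$ satisfies \eqref{homotopy}.

Applying \eqref{homotopy} with $i=n$ to $\alpha$, we obtain $\operatorname{res}\alpha=dh_{n-1}\alpha$.
\end{proof}

\subsection*{The global theorem}

The following result answers the second question of Problem~\ref{probl}, in view of the examples below. Its proof uses a double complex of the kind considered in \cite{FW12}.

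\begin{theorem}\label{global}
If $G$ is a Lie group of Sobolev type, then the natural map $H^n_{\sm}(G,\RR)\to H^n_{\ct}(G,\RR)$ is an isomorphism for every $n\ge0$.
\end{theorem}

\begin{proof}
We must show that $\Qc^*=\Cc^*(G)/\Ec^*(G)$ is acyclic. In Steps 1--3 we assume that $G$ is connected.

Step 1: A double complex.
Let $\Mc^{p,q}_{\ct}$ be the direct limit over $U$ of the spaces of continuous functions on $G^{p+1}\times R^q_U$ which are invariant under the diagonal left action. It carries the coboundary operators in both groups of variables. Define $\Mc^{p,q}_{\sm}$ in the same way with smooth functions. For fixed $q$, the operator
$$(\sigma F)(g_0,\dots,g_{p-1};x_0,\dots,x_q)=F(x_0,g_0,\dots,g_{p-1};x_0,\dots,x_q)$$
shows that $\Mc^{*,q}_{\ct}$ and $\Mc^{*,q}_{\sm}$ are resolutions of $\Cc^q_{\one}$ and $\Ec^q_{\one}$. By Theorem~\ref{local}, the total complex of $\Mc_{\ct}/\Mc_{\sm}$ is acyclic.

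Step 2: Cohomology in the second direction.
Let $H_q(U)$ be the homology of the complex of finite real linear combinations of tuples in $R^*_U$. We claim that
\begin{equation}\label{E1}
H^q(\Mc^{p,*}_{\ct})\simeq\varinjlim_U\Hom(H_q(U),\Cc^p(G)),
\end{equation}
compatibly with the coboundary in $p$, and likewise for $\Mc_{\sm}$ and $\Ec^p(G)$.

Setting $g_0=\one$ identifies invariant functions with functions on $G^p\times R^q_U$. Consider the larger complex of functions which are only required to be continuous (or smooth) on $G^p$ for each fixed point of $R^q_U$. Its cohomology, in the limit over $U$, is the right-hand side of \eqref{E1}. Given $U$, choose a symmetric open $V\ni\one$ with $V^3\subseteq U$. Choose a locally finite smooth partition of unity $(\chi_i)$ on $G$ with $\operatorname{supp}\chi_i\subseteq y_iV$, and put
$$(\Theta F)(g;x_0,\dots,x_q)=\sum_{i_0,\dots,i_q}\chi_{i_0}(x_0)\cdots\chi_{i_q}(x_q)F(g;y_{i_0},\dots,y_{i_q}).$$
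This is a cochain map from the larger complex for $U$ to the smaller complex for~$V$. The operator $\Pi_\Theta$ maps each of the two complexes for $U$ to the same complex for~$V$. By Lemma~\ref{prism} the two direct limits have the same cohomology.

The resulting isomorphism sends a cocycle $F$ to the map $[z]\mapsto F(\bullet\,;z)$. If $z$ is a finite cycle and $g$ is close to $\one$, the prism between $z$ and $gz$ lies in $R^{q+1}_U$, because $U$ is open. So the stabilizer of $[z]$ is an open subgroup, and hence equals~$G$. Consequently $F(\bullet\,;z)$ is an invariant function on $G^{p+1}$, and \eqref{E1} respects the coboundary in~$p$.

Step 3: The connected case.
By Step 2, the maps $H^q(\Mc^{p,*}_{\sm})\to H^q(\Mc^{p,*}_{\ct})$ are injective. Direct limits and $\Hom$ are exact on real vector spaces. Hence $\Mc_{\ct}/\Mc_{\sm}$ has a first-quadrant spectral sequence with
$$E_2^{p,q}=\varinjlim_U\Hom(H_q(U),H^p(\Qc^*)).$$
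It converges to $0$ by Step 1. Since every $U$ generates $G$, we have $H_0(U)=\RR$. If $p$ were minimal with $H^p(\Qc^*)\ne0$, all earlier columns would vanish, and $E_2^{p,0}=H^p(\Qc^*)$ would survive. Thus $\Qc^*$ is acyclic.

Step 4: The general case.
Let $G_0$ be the identity component, which is of Sobolev type, and let $\Gamma=G/G_0$. Consider the double complex of invariant continuous (or smooth) functions on $G^{p+1}\times\Gamma^{q+1}$. Inserting $g_0G_0$ as the first $\Gamma$-variable shows, as in Step 1, that it computes $H^*_{\ct}(G,\RR)$ (or $H^*_{\sm}(G,\RR)$).

For fixed $q$, it is a product of copies of the complex of $G_0$-invariant functions on $G^{p+1}$, indexed by the $G$-orbits in $\Gamma^{q+1}$. A choice of coset representatives gives a smooth $G_0$-equivariant retraction $G\to G_0$. Apply Lemma~\ref{prism} to the pull-back by this retraction. It shows that the latter complex computes $H^*_{\ct}(G_0,\RR)$ (or $H^*_{\sm}(G_0,\RR)$). By Step 3, the inclusion of the two double complexes induces an isomorphism in cohomology for each fixed $q$, and hence on the total complexes.
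\end{proof}

We record two consequences. A group cochain is called \emph{locally continuous} or \emph{locally smooth} if it is defined on all of $G^n$ and has that property near the unit element. Let $\TT=\RR/\ZZ$, with the trivial action.

\begin{corollary}\label{circle}
If $G$ is of Sobolev type, then its locally smooth and locally continuous cohomology groups with coefficients in $\TT$ agree in all degrees. If $G$ is also connected, then every central extension of $G$ by $\TT$ in the category of Hausdorff topological groups is equivalent to an extension of Lie groups.
\end{corollary}

\begin{proof}
The groups $G^n$ are metrizable and smoothly paracompact. Under these hypotheses, locally continuous and locally smooth cohomology with real coefficients equal $H^*_{\ct}(G,\RR)$ and $H^*_{\sm}(G,\RR)$, respectively \cite{FW12}. With coefficients in $\ZZ$ the two complexes coincide. Now use Theorem~\ref{global}, the long exact sequences of $\ZZ\to\RR\to\TT$, and the five lemma.

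For connected $G$, the two cohomology groups of degree $2$ classify the locally trivial topological extensions and the Lie group extensions \cite[Sect.~1]{WW15}. Local triviality is automatic, because a free action of a compact Lie group on a completely regular space has local sections \cite{Gl50}.
\end{proof}

\begin{corollary}\label{relative}
Let $G$ be of Sobolev type, and let $K$ be a compact Lie subgroup such that $G\to G/K$ is a smooth principal bundle with smoothly contractible base. Then $H^*_{\ct}(G,\RR)$ is isomorphic to the cohomology $H^*(\g,K)$ of the invariant forms on~$G/K$.
\end{corollary}

\begin{proof}
By Theorem~\ref{global} we may use smooth cochains, and then van Est's argument applies (compare \cite{Ha79}). Consider the double complex of equivariant smooth families of $q$-forms on $G/K$ parametrized by $G^{p+1}$. In the variable $q$ it resolves $\Ec^p(G)$, by the Poincar\'e lemma. In the variable $p$ it resolves the invariant forms, by the contraction $(\sigma F)(g_0,\dots,g_{p-1})_{xK}=\int_KF(xk,g_0,\dots,g_{p-1})_{xK}\,dk$.
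\end{proof}

\subsection*{Examples}

Let $M$ be a closed connected Riemannian manifold, and let $F\to M$ be a Euclidean vector bundle with a metric connection~$\nabla$. Let $\Lambda\ge1$ be the square root of a self-adjoint elliptic differential operator of order two on~$F$.

\begin{proposition}\label{criterion}
Let $G$ be any regular Fr\'echet-Lie group. Suppose that $\g$, as a topological vector space, is an infinite-dimensional closed subspace of $\Gamma(F)$ which is invariant under the spectral projections of~$\Lambda$. Suppose also that
$$[u,X]=\nabla_{\alpha(u)}X+\beta(u)X\qquad(u,X\in\g)$$
for linear differential operators $\alpha\colon\Gamma(F)\to\Gamma(TM)$ and $\beta\colon\Gamma(F)\to\Gamma(\operatorname{End}F)$. Then $G$ is of Sobolev type.
\end{proposition}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of the $L^2$-closure of $\g$, consisting of eigenvectors of $\Lambda$ that lie in $\g$, with eigenvalues~$\lambda_i$. By elliptic regularity $\|\cdot\|_m$ is equivalent to the Sobolev norm of order~$m$. Together with Weyl's law this gives (S1) for large~$r$. By the Sobolev embedding theorem we may also choose $r$ so that
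$$\|\alpha(u)\|_{C^{k+1}}+\|\beta(u)\|_{C^k}\le C_k\|u\|_{r+k}\qquad(k\ge0).$$
For $u\in\g_N$ with $\|u\|_r\le1$, the right-hand side is at most $C_kN^k$.

The curve $Y(t)=\Ad(e^{tu})X$ satisfies $Y'=[u,Y]$, so $\nabla^kY'=\nabla_{\alpha(u)}\nabla^kY+Z_k$. Each term of $Z_k$ is a contraction of some $\nabla^iY$, $i\le k$, with fixed tensors and with either a derivative of $\alpha(u)$ of order at most $k-i+1$ or a derivative of $\beta(u)$ of order at most $k-i$. Hence
$$\|Z_k\|_{L^2}\le C\sum_{i\le k}N^{k-i}\|\nabla^iY\|_{L^2}.$$
Integration by parts gives $|\langle\nabla_{\alpha(u)}Z,Z\rangle_{L^2}|\le\frac12\sup|\operatorname{div}\alpha(u)|\,\|Z\|_{L^2}^2$. It follows that the energy $e(t)=\sum_{k\le m}N^{2(m-k)}\|\nabla^kY(t)\|_{L^2}^2$ satisfies $e'\le Ce$, with $C$ independent of $N$ and~$u$. By Gronwall's lemma,
$$\|\Ad(e^u)X\|_m\le C\sum_{k\le m}N^{m-k}\|X\|_k .$$
Since $N^{m-k}\lambda^k\le\max\{N,\lambda\}^m$, this implies (S2).
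\end{proof}

\begin{example}\label{ex1}
The bisections of a finite-dimensional Hausdorff Lie groupoid over $M$ form a regular Fr\'echet-Lie group. Its Lie algebra is, up to sign, the space of sections of the Lie algebroid \cite{SW15}. By the Leibniz rule, the bracket has the form required in Proposition~\ref{criterion}, with $\alpha$ equal to the anchor up to sign. Take $\Lambda^2=1+\nabla^*\nabla$. Theorems \ref{local} and \ref{global} therefore hold for every infinite-dimensional group of this kind. This includes $\Diff(M)$, the gauge groups and automorphism groups of principal bundles over $M$ with finite-dimensional structure group, and in particular the loop groups.
\end{example}

\begin{example}\label{ex2}
The groups of diffeomorphisms of $M$ preserving a volume form ($\dim M\ge2$), a symplectic form, or the kernel of a contact form are regular Fr\'echet-Lie groups \cite[Sect.~43]{KM97}. In the first case choose a metric inducing the given volume form. The three Lie algebras are then identified with the coclosed $1$-forms, the closed $1$-forms, and the functions on~$M$. These spaces are invariant under the spectral projections of the Hodge Laplacian.

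Write $V_u$ for the vector field corresponding to~$u$. Up to sign, the three brackets $[u,X]$ are
$$\nabla_{V_u}X-\nabla_{V_X}u,\qquad \mathcal L_{V_u}X,\qquad V_u(X)-\mathcal R(u)X,$$
where $\mathcal L$ is the Lie derivative and $\mathcal R$ is the Reeb field. Proposition~\ref{criterion} applies in each case, so Theorems \ref{local} and \ref{global} hold for these groups and for their open subgroups.
\end{example}

\begin{example}\label{ex3}
The quotient $\Diff_+(S^1)/\mathrm{SO}(2)$ is identified with the convex set of lifted diffeomorphisms fixing~$0$. Corollary~\ref{relative} and the Gelfand-Fuks computation of $H^*(\operatorname{Vect}(S^1),\mathrm{SO}(2))$ (see \cite{Mor84}) give
$$H^*_{\ct}(\Diff_+(S^1),\RR)\simeq\RR[e,gv]/(e\cdot gv),$$
where $e$ and $gv$ are the Euler and Godbillon-Vey classes, both of degree~$2$. This formula, classical for smooth cochains, thus holds for cochains that are merely continuous in the $C^\infty$ topology.
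\end{example}

\end{document}
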